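\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nn}{\mathfrak n}

\begin{document}
\title[Powers of word values]{On powers of word values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group-word is weakly rational if, in every finite group $G$, its set of values is closed under taking powers coprime to $|G|$. Such words are boundedly concise in residually finite groups. We show that, among the words built from distinct variables by commutators and powers, the only weakly rational ones are those found by Guralnick and Shumyatsky. We also show that weak rationality fails for the $n$th Engel word when $n\geq2$, and for $[u,v]$ whenever $u,v$ are nontrivial commutator words in disjoint variables.
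\end{abstract}
\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_k)$ be a group-word. For a group $G$ write $G_w$ for the set of values of $w$ and $w(G)$ for the subgroup they generate. The word is concise in a class of groups if, within that class, finiteness of $G_w$ implies finiteness of $w(G)$. It is boundedly concise if, moreover, $|w(G)|$ is bounded in terms of $w$ and $|G_w|$. Answering a question of P.~Hall, Ivanov \cite{ivanov} found a word that is not concise in the class of all groups. Whether every word is concise in residually finite groups is an open problem (see \cite{jaikin,segal,acsh}).

Many individual words have been dealt with. Wilson \cite{wilson} proved that multilinear commutators are concise, and a uniform bound was given in \cite{femo}. Azevedo and Shumyatsky \cite{azsh} conjectured that $[u_1,\dots,u_s]$ is concise when the $u_i$ are non-commutator words, that is, words outside the derived subgroup of the free group. They confirmed this in several cases, and Fern\'andez-Alcober and Pintonello \cite{fepi} proved it with an arbitrary multilinear commutator in place of $[x_1,\dots,x_s]$. Engel words are concise in residually finite groups by a theorem of Detomi, Morigi and Shumyatsky \cite{dms}, which relies on Zelmanov's work.

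A much shorter route to conciseness in residually finite groups was proposed by Guralnick and Shumyatsky \cite{gush}. Call $w$ \emph{weakly rational} if $g^r\in G_w$ whenever $G$ is finite, $g\in G_w$ and $r$ is coprime to $|G|$. For such a word the order of each value is bounded in terms of $|G_w|$, and bounded conciseness in residually finite groups follows easily. Honda \cite{honda} showed that $[x,y]$ is weakly rational, and in \cite{gush} this was extended to
\begin{equation}\label{gs}
[\dots[[x_1^{n_1},x_2]^{n_2},x_3]^{n_3},\dots,x_k]^{n_k}.
\end{equation}
Not every word is weakly rational, as follows from Lubotzky's description of word images in finite simple groups \cite{lub}. However, to our knowledge it was not known whether all multilinear commutators have the property.

{\sc Convention.} In a commutator $[u,v]$ of words, $u$ and $v$ have no variable in common. The only exception is the Engel word $[x,{}_ny]=[x,y,\dots,y]$.

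Define \emph{power-commutator words} recursively. If $x$ is a variable and $n\geq1$, then $x^n$ is such a word. If $u,v$ are such words and $n\geq1$, then so is $[u,v]^n$. Our main result says that the theorem of Guralnick and Shumyatsky is best possible in this class.

\begin{theorem}\label{main}
A power-commutator word is weakly rational if and only if, in every commutator used to form it, at least one of the two entries is a single variable with exponent $1$.
\end{theorem}

The words satisfying this condition are the words \eqref{gs}, up to the order of the entries in the commutators. So the following is a special case.

\begin{corollary}\label{cor}
The derived word $\delta_k$ is not weakly rational for $k\geq2$. For $s\geq2$ the word $[x_1^{n_1},\dots,x_s^{n_s}]$ is weakly rational if and only if $\min(n_1,n_2)=1$ and $n_3=\dots=n_s=1$.
\end{corollary}

When both entries of a commutator lie in the derived subgroup, nothing else about them matters, and the property fails for every prime and every exponent other than $0$ and $\pm1$.

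\begin{theorem}\label{uv}
Let $u,v$ be nontrivial words in the derived subgroup of the free group and let $w=[u,v]$. For every prime $p$ and every integer $r$ with $|r|>1$ there are a finite $p$-group $G$ and $g\in G_w$ such that $g^r\notin G_w$.
\end{theorem}

For Engel words we use an arithmetic obstruction.

\begin{theorem}\label{engel}
Let $w=[x,{}_ny]$ with $n\geq2$. Let $p$ be a prime and $r$ an integer such that neither $r$ nor $-r$ is an $n$th power in $\Q_p$. There are a finite $p$-group $G$ and $g\in G_w$ such that $g^r\notin G_w$. In particular, $w$ is not weakly rational.
\end{theorem}

These results fall short of the central question of the subject. They do not decide whether every word is concise in residually finite groups, and they provide no new concise words. What they determine is how far the method of \cite{gush} reaches among the standard families.

The proofs of Theorems \ref{main} and \ref{uv} replace weak rationality by a linear condition: the logarithm $W$ of the word must satisfy $\delta W=W$ for a derivation $\delta$ of a complete free Lie algebra. Passing from one automorphism with an eigenvalue of infinite order to a one-parameter family is a classical device, used for instance in Sullivan's work on formality \cite{sullivan}. The condition itself resembles Saito's criterion for quasi-homogeneous singularities \cite{saito}.

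Section 2 contains the reduction to derivations. Theorem \ref{uv} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{engel} in Section 5.

\section{Preliminaries}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The first lemma is due to Honda, Guralnick and Shumyatsky \cite{honda,gush}. We include the short argument.

\begin{lemma}\label{honda}
If $u$ is weakly rational and $y$ is a new variable, then $u^n$, $[u,y]$ and $[y,u]$ are weakly rational.
\end{lemma}
\begin{proof}
The claim about $u^n$ is clear. The words $[u,y]$ and $[y,u]$ have the same values, because $[b,a]=[a^b,b^{-1}]$. For conjugacy classes $C,D$ of a finite group $G$, the number of ways to write $g$ as a product of an element of $C$ and an element of $D$ is
$$\frac{|C||D|}{|G|}\sum_\chi\frac{\chi(C)\chi(D)\overline{\chi(g)}}{\chi(1)}.$$
This number is rational. Applying a Galois automorphism, we see that it is unchanged when $C,D,g$ are replaced by their $r$th powers, with $r$ coprime to $|G|$. So if $g=a^{-1}a^b$ with $a\in G_u$, there are $c,c'\in G$ such that $g^r=(a^{rc})^{-1}a^{rc'}=[a^{rc},c^{-1}c']$. Here $a^{rc}\in G_u$.
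\end{proof}

Fix a prime $p$ and let $K$ be an algebraic closure of $\Q_p$. For a finite set $S$ let $R_S$ be the algebra of formal power series over $K$ in the non-commuting letters $S$. Let $L_S\subset R_S$ be the Lie algebra of series all of whose homogeneous components are Lie polynomials. The \emph{order} of a nonzero series is the least degree of a term.

We use the following standard facts (see \cite{reut}). The set $\exp L_S$ is a group, and the elements $\exp X$ with $X\in S$ freely generate a free subgroup. Any subset of $L_S$ whose linear terms form a basis of the span of $S$ can replace $S$ as a free generating set. Continuous endomorphisms and derivations of $L_S$ may be prescribed arbitrarily on $S$, and they extend to $R_S$.

\begin{lemma}\label{line}
Let $V,Z\in L_S$ with $V\neq0$. If $Z\in R_SV$, or if $[Z,V]=0$, then $Z\in KV$.
\end{lemma}
\begin{proof}
Let $V_m$ be the lowest homogeneous component of $V$. In the first case, after subtracting a multiple of $V$, we have $Z=PV$ where $P$ has no constant term. If $Z\neq0$, its lowest component is a Lie polynomial of degree greater than $m$ which lies in the left ideal generated by $V_m$. Take a Poincar\'e--Birkhoff--Witt basis in which $V_m$ is the last generator. It shows that the only Lie polynomials in that ideal are the multiples of $V_m$, a contradiction.

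In the second case we use that commuting elements of a free Lie algebra are proportional. Thus every nonzero element of $L_S$ commuting with $V$ has a multiple of $V_m$ as its lowest component. For suitable $c\in K$ the element $Z-cV$ has no component of degree $m$, so it is zero.
\end{proof}

Let $F$ be the free group on $x_1,\dots,x_k$ and let $\mathbf n=(n_1,\dots,n_k)$ be a tuple of positive integers. Denote by $N$ the kernel of the natural map
$$F\to\Z/n_1\Z\times\dots\times\Z/n_k\Z.$$
Choose a basis of the free group $N$ and identify its elements with the exponentials of a set of letters. Let $L\subset R$ be the corresponding algebras, so that $N\leq\exp L$. The action of $F$ on $N$ by conjugation extends to continuous actions on $L$ and $R$, written $Z\mapsto Z^g$. Put
$$X_i=\log x_i^{n_i},$$
and note that $X_i^{x_i}=X_i$. For words $u,v,w\in N$ we write $U,V,W$ for their logarithms.

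\begin{lemma}\label{basis}
The elements $X_j$, for $1\leq j\leq k$, together with the elements $X_j^{x_i}$, for $i\neq j$ and $n_i>1$, are distinct members of a free generating set of $L$.
\end{lemma}
\begin{proof}
The group $N/N'$ is the first homology group of the Cayley graph of $F/N$. The listed elements correspond to nonempty cycles, no two of which share an edge. Hence their linear terms are linearly independent.
\end{proof}

Say that $w\in N$ is \emph{$\mathbf n$-scalable} if there is a continuous derivation $\delta$ of $L$ such that
\begin{equation}\label{scal}
\delta W=W\qquad\text{and}\qquad(\delta X_i)^{x_i}-\delta X_i\in\overline{[X_i,L]}\quad(1\leq i\leq k).
\end{equation}
The bar denotes closure for the filtration by order. We write $\mathbf 1$ for $(1,\dots,1)$.

For $c\geq1$ let $\nn_c$ be the quotient of $L$ by the ideal of series with no terms of degree at most $c$. This is a free nilpotent Lie algebra. Let $\Gamma_c$ be obtained from $F\ltimes\exp\nn_c$ by identifying each element of $N\leq F$ with its image in $\exp\nn_c$. Then $\exp\nn_c$ is normal in $\Gamma_c$, with quotient $F/N$.

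\begin{lemma}\label{criterion}
Let $w\in N$ and let $\lambda\in K$ be neither zero nor a root of unity. Suppose that for every $c$ there are $h_1,\dots,h_k\in\exp\nn_c$ such that
$$w(x_1h_1,\dots,x_kh_k)=\exp(\lambda W)\quad\text{in }\Gamma_c.$$
Then $w$ is $\mathbf n$-scalable.
\end{lemma}
\begin{proof}
Fix $c$ and write $\nn=\nn_c$ and $\Gamma=\Gamma_c$. We first solve \eqref{scal} in $\nn$, and for this we may assume that $W\neq0$ in $\nn$. The homomorphism $F\to\Gamma$ given by $x_i\mapsto x_ih_i$ takes $N$ into $\exp\nn$. Since $\nn$ is free nilpotent, it extends to an endomorphism $\rho$ of $\Gamma$. This endomorphism is the identity on $F/N$ and induces a Lie endomorphism of $\nn$ with $\rho W=\lambda W$.

Let $\mathcal A$ be the algebraic group of those automorphisms of $\nn$ which commute with the action of each $x_i$ modulo the group $\exp(\operatorname{ad}\nn)$ of inner automorphisms. We claim that some element of $\mathcal A$ sends $W$ to $\lambda W$.

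For large $j$ we have $\nn=\mathfrak a\oplus\mathfrak b$, where $\mathfrak a=\rho^j(\nn)$ and $\mathfrak b=\ker\rho^j$. Here $\mathfrak a$ is a subalgebra which contains $W$ and on which $\rho$ is bijective, while $\mathfrak b$ is a $\Gamma$-invariant ideal. The group $\rho^j(\Gamma)$ is an extension of the uniquely divisible nilpotent group $\exp\mathfrak a$ by the finite group $F/N$. Therefore it has a complement $Q$, and all complements are conjugate under $\exp\mathfrak a$. As $\rho(Q)$ is also a complement, we can write $\rho=\iota\rho'$, where $\iota$ is conjugation by an element of $\exp\mathfrak a$ and $\rho'$ fixes $Q$ pointwise. In particular, $\rho'$ commutes with the action of $Q$ and is bijective on $\mathfrak a$.

Choose $Q$-invariant subspaces $E_0$ and $E_1$ such that $\mathfrak a=E_0\oplus[\mathfrak a,\mathfrak a]$ and $\mathfrak b=E_1\oplus[\nn,\mathfrak b]$. Then $E_0$ generates $\mathfrak a$, and $E_0\oplus E_1$ freely generates $\nn$. Let $\sigma$ be the endomorphism of $\nn$ that agrees with $\rho'$ on $E_0$ and is the identity on $E_1$. It is surjective, it commutes with $Q$, and it agrees with $\rho'$ on $\mathfrak a$. Each $x_i$ acts as an element of $Q$ times an inner automorphism. So $\iota\sigma\in\mathcal A$ and $\iota\sigma W=\lambda W$, as claimed.

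The stabilizer in $\mathcal A$ of the line $KW$ thus acts on that line by a character with infinite image. In characteristic zero such a character has nonzero differential. Hence the Lie algebra of $\mathcal A$ contains a derivation $\delta$ with $\delta W=W$. By the definition of $\mathcal A$, conjugating $\delta$ by $x_i$ changes it by an inner derivation. Evaluating at $X_i$, which is fixed by $x_i$, gives the second condition of \eqref{scal} in $\nn$.

So for each $c$ the solutions of \eqref{scal} in $\nn_c$ form a nonempty affine space of finite dimension. The inverse limit of these spaces is nonempty, and the lemma follows.
\end{proof}

The closure of $N$ in $\exp L$ for coefficientwise $p$-adic convergence is a pro-$p$ group. Indeed, in terms of the new letters $\exp X-1$, the elements of $N$ are series over $\Z$ with constant term $1$. Recall also that, by compactness, an element of a profinite group is a $w$-value if its image in every finite continuous quotient is one. This gives the next lemma.

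\begin{lemma}\label{pgroups}
Let $\mathbf n=\mathbf 1$ and let $r$ be an integer. Suppose that in every finite $p$-group the $r$th powers of $w$-values are $w$-values. Then $\exp(rW)$ is a value of $w$ in $\exp L$. If $|r|>1$, then $w$ is $\mathbf 1$-scalable.
\end{lemma}

\section{Proof of Theorem \ref{uv}}

In this section a free generating set $S$ is split into two disjoint parts $A$ and $B$. The \emph{$A$-degree} of a monomial is its number of letters from $A$. For $Z\in R_S$ let $Z_{(i)}$ be the part of $Z$ of $A$-degree $i$. Let $\tau(Z)$ be the part of $Z$ formed by the monomials that both begin and end with a letter from $B$.

We are given nonzero elements $U\in L_A$ and $V\in L_B$, of orders $d$ and $m$, with lowest components $U_d$ and $V_m$. Put $u=\exp U$, $v=\exp V$ and $W=\log[u,v]$. Let $t$ be the operator $Z\mapsto ZV-VZ$. It preserves $A$-degree, and $Z^v=e^tZ$.

\begin{lemma}\label{key}
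Let $\delta$ be a continuous derivation of $L_S$ with $\delta W=W$. Then $(\delta U)_{(0)}\in KV$. If $(\delta U)_{(0)}=0$, there is $\beta\in K$ such that
\begin{equation}\label{formula}
(\delta V)_{(0)}=\beta V\qquad\text{and}\qquad(\delta U)_{(d)}=\Bigl(1-\beta\,\frac{te^t}{e^t-1}\Bigr)U_d.
\end{equation}
In that case
\begin{equation}\label{tau}
\tau\bigl((\delta U)_{(d)}\bigr)=\frac\beta6\,V_mU_dV_m+\text{terms of higher degree}.
\end{equation}
\end{lemma}
\begin{proof}
We have
$$[u,v]=\exp(-U)\exp(U^v)=1+(e^t-1)U+\Sigma,$$
where $\Sigma$ is a convergent linear combination of products of at least two factors $U$ or $U^v$. Put
$$P=v^{-1}\delta v=\frac{e^t-1}{t}\,\delta V\in L_S.$$
Then $\delta(U^v)=(\delta U)^v+[U^v,P]$. Since $\delta W=W$, we also have $\delta[u,v]=[u,v]\,W$. Therefore
\begin{equation}\label{basic}
(e^t-1)\delta U+[U^v,P]+\delta\Sigma=[u,v]\,W.
\end{equation}
All terms of \eqref{basic} other than the first have $A$-degree at least $d\geq1$. So $(e^t-1)(\delta U)_{(0)}=0$, which means that $(\delta U)_{(0)}$ commutes with $V$. By Lemma \ref{line} it lies in $KV$.

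Assume now that $(\delta U)_{(0)}=0$. Then $\delta U$ and $\delta(U^v)$ have $A$-degree at least $1$, so $\delta\Sigma$ has $A$-degree at least $d+1$. The part of \eqref{basic} of $A$-degree $d$ reads
\begin{equation}\label{degd}
(e^t-1)(\delta U)_{(d)}+[e^tU_d,P_{(0)}]=(e^t-1)U_d.
\end{equation}
Choose a monomial $M$ that occurs in $U_d$ with coefficient $\kappa\neq0$. For $Z$ of $A$-degree $d$, define $\theta(Z)\in R_B$ by requiring that $M\theta(Z)$ be the part of $Z$ formed by the monomials beginning with $M$. If $Y\in R_B$ has no constant term, then $\theta(YZ)=0$ and $\theta(ZY)=\theta(Z)Y$. Applying $\theta$ to \eqref{degd} we obtain
$$\theta\bigl((\delta U)_{(d)}\bigr)(v-1)+\kappa vP_{(0)}=\kappa(v-1).$$
Hence $P_{(0)}\in R_BV$. Lemma \ref{line} gives $P_{(0)}=\beta V$ for some $\beta\in K$, and so $(\delta V)_{(0)}=\beta V$. Now \eqref{degd} becomes
$$(e^t-1)\bigl((\delta U)_{(d)}-U_d\bigr)=-\beta te^tU_d.$$
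The operator $t$ is injective on series of $A$-degree $d$. Indeed, suppose that $ZV=VZ$ with $Z\neq0$, and let $j$ be the least number of letters from $B$ preceding the first letter from $A$ in a monomial of $Z$. Then $ZV$ has a monomial with exactly $j$ such letters, while $VZ$ has none. Cancelling $t$ gives \eqref{formula}.

Finally, $te^t/(e^t-1)=1+t/2+t^2/12+\cdots$. We have $\tau(U_d)=\tau(tU_d)=0$ and $\tau(t^2U_d)=-2VU_dV$. Higher powers of $t$ contribute only in degrees at least $d+3m$. This proves \eqref{tau}.
\end{proof}

\begin{lemma}\label{comm}
If $d\geq2$ and $\delta W=W$, then $(\delta V)_{(0)}=0$ and $(\delta U)_{(d)}=U_d$.
\end{lemma}
\begin{proof}
Every monomial of $U$ consists of at least two letters from $A$. When $\delta$ is applied to one of them, either the first or the last letter remains in place. So every monomial of $\delta U$ begins or ends with a letter from $A$. In particular $(\delta U)_{(0)}=0$ and $\tau(\delta U)=0$. By \eqref{tau} we have $\beta=0$, and the result follows from \eqref{formula}.
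\end{proof}

Since $\log[v,u]=-W$, both lemmas can also be applied with the roles of $U$ and $V$ exchanged. We restate the theorem to be proved.

\medskip
{\sc Theorem \ref{uv}.} {\it Let $u,v$ be nontrivial words in the derived subgroup of the free group and let $w=[u,v]$. For every prime $p$ and every integer $r$ with $|r|>1$ there are a finite $p$-group $G$ and $g\in G_w$ such that $g^r\notin G_w$.}

\begin{proof}
Suppose not. By Lemma \ref{pgroups} the word $w$ is $\mathbf 1$-scalable, so there is $\delta$ with $\delta W=W$. Let $A$ and $B$ be the sets of logarithms of the variables of $u$ and of $v$. The series $U\in L_A$ and $V\in L_B$ are nonzero and have order at least $2$. Lemma \ref{comm} gives $(\delta U)_{(d)}=U_d$, so $\delta U$ contains a monomial with no letter from $B$. With the roles of $U$ and $V$ exchanged, the same lemma says that $\delta U$ contains no such monomial. This is a contradiction.
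\end{proof}

\section{Proof of Theorem \ref{main}}

Let $w$ be a power-commutator word in $x_1,\dots,x_k$. Its \emph{type} is the tuple $\mathbf n=(n_1,\dots,n_k)$, where $x_i^{n_i}$ is the power of $x_i$ from which the construction of $w$ starts. Throughout this section $N$ and $L$ are those attached to the type of $w$. The logarithm of $w$, and of each word used in its construction, is a nonzero Lie series in the $X_i$ belonging to its variables. Its order is the number of these variables.

The first lemma shows that a proper power of a variable behaves like a commutator. This is where the second condition in \eqref{scal} is used.

\begin{lemma}\label{power}
Let $w=[u,v]$ be a power-commutator word in which $u=x_i^{n_i}$ with $n_i>1$, and let $\delta$ satisfy \eqref{scal}. Let $S$ be a free generating set as in Lemma \ref{basis}, and put $A=\{U\}$ and $B=S\setminus A$. Then $(\delta V)_{(0)}=0$ and $(\delta U)_{(1)}=U$.
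\end{lemma}
\begin{proof}
Write $x=x_i$ and $V'=V^x$. The series $V'$ is obtained from $V$ by replacing each letter $X_j$ by $X_j^x$. So $V$ and $V'$ are nonzero elements of $L_B$ involving disjoint sets of letters.

Let $I$ be the closed ideal of $R$ generated by $U$, and let $J$ be the closure of $I^2$. They consist of the series of $A$-degree at least $1$ and at least $2$, respectively. Since $x$ fixes $U$, both ideals are $x$-invariant. By \eqref{scal}, the element
$$Z=(\delta U)^x-\delta U$$
lies in $\overline{[U,L]}$. Hence $Z\in I$ and $\tau(Z)=0$.

By Lemma \ref{key} we have $\delta U\equiv cV$ modulo $I$ for some $c\in K$. Then $Z\equiv c(V'-V)$ modulo $I$, which forces $c=0$. So \eqref{formula} applies and gives $\delta U\equiv f(t)U$ modulo $J$, where $f(t)=1-\beta te^t/(e^t-1)$. It follows that $Z_{(1)}=f(t')U-f(t)U$, where $t'$ is the operator defined by $V'$. As in \eqref{tau},
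$$0=\tau(Z_{(1)})=\frac\beta6\bigl(V'_mUV'_m-V_mUV_m\bigr)+\text{terms of higher degree}.$$
Therefore $\beta=0$, and the result follows from \eqref{formula}.
\end{proof}

\begin{lemma}\label{descend}
Let $w=[u,x_k]$ be a power-commutator word, where $u$ involves at least two variables. If $w$ is $\mathbf n$-scalable, then $u$ is $(n_1,\dots,n_{k-1})$-scalable.
\end{lemma}
\begin{proof}
Write $y=x_k$ and $Y=\log y$, and note that $n_k=1$. Put $F_0=\langle x_1,\dots,x_{k-1}\rangle$ and $N_0=N\cap F_0$. Let $L_0$ be the Lie algebra attached to $N_0$, and let $T$ be a transversal of $N_0$ in $F_0$ containing $1$. The group $N$ is the free product of $N_0$ and the free group on $\{y^q\mid q\in T\}$. So $L$ is freely generated by $C\cup D$, where $C=\{Y^q\mid q\in T\}$ and $D$ is a free generating set of $L_0$. We choose $D$ to contain $X_1,\dots,X_{k-1}$.

The retraction $\pi:L\to L_0$ that kills $C$ is induced by $y\mapsto1$, so it commutes with the action of $F_0$. Let $\delta$ satisfy \eqref{scal}. The restriction of $\pi\delta$ to $L_0$ is a derivation satisfying the second condition of \eqref{scal} for all $i<k$. It remains to show that $\pi\delta U=U$.

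Apply Lemma \ref{key} to the commutator $[y,u]$, with $C$ and $D$ in the roles of $A$ and $B$. It gives $\pi\delta Y=cU$ for some $c\in K$. Let $\delta'$ be the derivation which vanishes on all free generators except $Y$ and satisfies
$$\delta'Y=\frac{d}{ds}\Big|_{s=0}\log\bigl(\exp(sU)\exp Y\bigr).$$
Then $\delta'U=0$ and $\pi\delta'Y=U$. Also $\delta'W=0$, because $[u,u^sy]=[u,y]$ for all $s$. So the second part of Lemma \ref{key} applies to $\delta-c\delta'$. It yields $\pi\delta U=\beta U$ for some $\beta\in K$.

Now apply Lemma \ref{comm} to $[u,y]$, with $A=\{X_1,\dots,X_{k-1}\}$ and with $B$ the set of the remaining generators. It gives $(\delta U)_{(d)}=U_d$. The monomials of $U_d$ are not affected by $\pi$. Comparing their coefficients in $\pi\delta U=\beta U$, we find that $\beta=1$.
\end{proof}

\begin{lemma}\label{shape}
Let $w$ be a power-commutator word of type $\mathbf n$. If $w$ is $\mathbf n$-scalable, then every commutator used to form $w$ has an entry that is a single variable with exponent $1$.
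\end{lemma}
\begin{proof}
We use induction on $k$. There is nothing to prove if $k=1$. Taking a power or an inverse multiplies the logarithm by a nonzero integer and does not affect scalability. So we may assume that $w=[u,v]$, and we may exchange $u$ and $v$. Let $\delta$ satisfy \eqref{scal}.

Suppose that neither $u$ nor $v$ is a variable with exponent $1$. Take a free generating set $S$ as in Lemma \ref{basis}. Let $A$ and $A'$ be the sets of those $X_i$ that belong to the variables of $u$ and of $v$, respectively. If $u$ involves at least two variables, use Lemma \ref{comm} for the partition $A\cup(S\setminus A)$. Otherwise use Lemma \ref{power}. In both cases $(\delta U)_{(d)}=U_d$, so $\delta U$ contains a monomial with no letter from $A'$. The same lemmas, applied to $[v,u]$ and the partition $A'\cup(S\setminus A')$, show that $\delta U$ contains no such monomial. This is a contradiction.

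So we may assume that $v=x_k$. If $u$ is a power of a variable, we are done. Otherwise apply Lemma \ref{descend} and the induction hypothesis.
\end{proof}

\begin{lemma}\label{ratscal}
A weakly rational power-commutator word $w$ of type $\mathbf n$ is $\mathbf n$-scalable.
\end{lemma}
\begin{proof}
Let $\hat F$ be the profinite completion of $F$. Choose a unit $\lambda=(\lambda_\ell)$ of $\hat\Z=\prod_\ell\Z_\ell$ such that $\lambda_p$ is not a root of unity. By weak rationality, $w^\lambda$ is a $w$-value in every finite quotient of $\hat F$, and hence in $\hat F$. Thus there is a continuous endomorphism $\rho$ of $\hat F$ with $\rho(w)=w^\lambda$.

Let $\ell$ be any prime. We show that the linear map $\rho_1$ induced by $\rho$ on the abelianization $\Z_\ell^k$ of the pro-$\ell$ completion of $F$ is invertible modulo $\ell$. Under the Magnus embedding, the image of $w$ in the $k$th lower central factor is a nonzero integer multiple of a multilinear Lie monomial $T\in(\Z_\ell^k)^{\otimes k}$. This module is torsion-free, so $\rho_1^{\otimes k}T=\lambda_\ell T$.

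Suppose that a nonzero linear form $\phi$ on $(\Z/\ell\Z)^k$ vanishes on the image of $\rho_1$. Then applying $\phi$ to the first tensor factor annihilates $T$ modulo $\ell$. However, every variable is the first letter of some monomial of $T$, and all monomials of $T$ have coefficient $\pm1$. Since $T$ is multilinear, distinct monomials remain distinct after their first letters are deleted. So no cancellation is possible, a contradiction.

It follows that $\rho$ induces an automorphism of the finite group $F/F'F^n$, where $n=n_1\cdots n_k$. Replacing $\rho$ and $\lambda$ by suitable powers, we may assume that this automorphism is trivial. Then $\rho(x_i)=x_ih_i$, where $h_i$ lies in the closure of $N$ in $\hat F$. The closure of $N$ in $\exp L$ is a pro-$p$ group, so the map $F\to\Gamma_c$ extends to $\hat F$. This extension sends each $h_i$ into $\exp\nn_c$ and sends $w^\lambda$ to $\exp(\lambda_pW)$. Now Lemma \ref{criterion} applies.
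\end{proof}

We can now complete the proof of the main result.

\medskip
{\sc Theorem \ref{main}.} {\it A power-commutator word is weakly rational if and only if, in every commutator used to form it, at least one of the two entries is a single variable with exponent $1$.}

\begin{proof}
The condition is sufficient by Lemma \ref{honda} and induction. It is necessary by Lemmas \ref{ratscal} and \ref{shape}.
\end{proof}

The same lemmas apply to the words considered in \cite{fepi}.

\begin{corollary}\label{noncomm}
Let $w(x_1,\dots,x_k)$ be a multilinear commutator word that cannot be turned into a lower central word by exchanging entries of commutators and renaming variables. Then the conclusion of Theorem \ref{uv} holds for $w$. Moreover, $w(u_1,\dots,u_k)$ is not weakly rational for any non-commutator words $u_1,\dots,u_k$ in disjoint variables.
\end{corollary}
\begin{proof}
The first claim follows from Lemmas \ref{pgroups} and \ref{shape}. For the second, pick a nonzero exponent sum in each $u_i$, and choose a prime $p$ dividing none of these sums. Every $u_i$ takes all values in a finite $p$-group. So $w$ and $w(u_1,\dots,u_k)$ have the same values in such a group, and the first claim applies with $r=p+1$.
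\end{proof}

\section{Proof of Theorem \ref{engel}}

In this section $L$ is freely generated by $X$ and $Y$, with $x=\exp X$ and $y=\exp Y$. Here is the statement again.

\medskip
{\sc Theorem \ref{engel}.} {\it Let $w=[x,{}_ny]$ with $n\geq2$. Let $p$ be a prime and $r$ an integer such that neither $r$ nor $-r$ is an $n$th power in $\Q_p$. There are a finite $p$-group $G$ and $g\in G_w$ such that $g^r\notin G_w$. In particular, $w$ is not weakly rational.}

\begin{proof}
Suppose that no such group exists. As in Lemma \ref{pgroups}, there are elements $x',y'$ in the closure of $F$ such that
\begin{equation}\label{engeq}
[x',{}_ny']=[x,{}_ny]^r.
\end{equation}
In particular, the Lie series $\log x'$ and $\log y'$ have coefficients in $\Q_p$. Let $X'$ and $Y'$ be their linear terms, and write $[X',Y']=\Delta[X,Y]$. The terms of degree $n+1$ in \eqref{engeq} give $[X',{}_nY']=r[X,{}_nY]$.

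In the free metabelian Lie algebra on $X,Y$, the derived subalgebra is a free module with generator $[X,Y]$ over the commutative polynomial ring in $X,Y$. So $\Delta\,(Y')^{n-1}=rY^{n-1}$ in that ring. Since $n\geq2$ and $r\neq0$, we obtain
$$Y'=\beta Y,\qquad X'=\alpha X+\gamma Y,\qquad r=\alpha\beta^n$$
with $\alpha,\beta,\gamma\in\Q_p$ and $\alpha\beta\neq0$. It suffices to prove that $\alpha=\pm1$, for this contradicts the choice of $r$.

Grade the series by their degree in $Y$, and let $s$ be the operator $Z\mapsto[Z,X]$. The part of $x'$ of degree $0$ is $\exp(\alpha X)$. The series $\log y'$ has no part of degree $0$. Its part of degree $1$ is $\eta=f(s)Y$, for a power series $f$ with $f(0)=\beta$. Thus $[x',y']=1+\eta-e^{\alpha s}\eta$ modulo terms of degree at least $2$. The part of \eqref{engeq} of degree $n$ is therefore
$$[e^{\alpha s}\eta,{}_{n-1}\eta]=r\,[e^sY,{}_{n-1}Y].$$
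The elements $s^iY$ with $i\geq0$ freely generate an associative algebra, as one sees from their leading monomials $YX^i$. Identify the product $(s^{i_1}Y)\cdots(s^{i_n}Y)$ with the commutative monomial $s_1^{i_1}\cdots s_n^{i_n}$. The last equation becomes
\begin{equation}\label{series}
f(s_1)\cdots f(s_n)\bigl(e^{\alpha s_1}+E_\alpha\bigr)=r\bigl(e^{s_1}+E_1\bigr),
\end{equation}
where
$$E_\alpha=\sum_{j=1}^{n-1}(-1)^j\binom{n-1}{j}e^{\alpha s_{j+1}}.$$
Regard both sides as series in $s_2,\dots,s_n$ with coefficients in $\Q_p[[s_1]]$. The coefficients on the right lie in the span of $1$ and $e^{s_1}$. Put $\Pi=f(s_2)\cdots f(s_n)$. Since $E_\alpha$ is not constant, the series $\Pi$ and $\Pi E_\alpha$ are linearly independent. So the coefficients on the left span the same space as $f(s_1)$ and $f(s_1)e^{\alpha s_1}$.

Hence $f(s)=a+be^s$ for some $a,b\in\Q_p$, and $ae^{\alpha s}+be^{(\alpha+1)s}$ is a linear combination of $1$ and $e^s$. Exponentials with distinct exponents are linearly independent, and $\alpha\neq0$. So $\alpha=1$ if $a\neq0$, and $\alpha=-1$ if $b\neq0$. As $f\neq0$, this proves the first assertion.

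For the last assertion choose a prime $p\equiv1\pmod{2n}$ and let $r$ be a primitive root modulo $p$. Then $-1$ is an $n$th power modulo $p$ and $r$ is not. So neither $r$ nor $-r$ is an $n$th power in $\Q_p$, and $r$ is coprime to $p$. The proof is complete.
\end{proof}

\end{document}
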